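\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Recovering convex lattice sets by counting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The discrete Aleksandrov problem of Gardner, Gronchi and Zong asks whether,
for $n \geq 3$, an origin-symmetric convex subset of $\ZZ^n$ is determined
by the number of lines meeting it in each direction. We give an affirmative
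answer, in every dimension, for the lattice points of two classes of
polytopes: those with a single interior lattice point, and those in which
every facet contains a lattice segment of polylogarithmic length. The first
class contains all symmetric reflexive polytopes, and the second contains
all sufficiently large dilates of any symmetric lattice polytope. In both
cases the competing symmetric convex set is arbitrary. The general problem
remains open.
\end{abstract}

\section*{Introduction}

Aleksandrov's projection theorem states that an origin-symmetric convex body
in $\RR^n$ is determined by the volumes of its projections onto hyperplanes.
Gardner, Gronchi and Zong \cite{ggz} proposed a discrete version. The body is
replaced by the set $A$ of lattice points in an origin-symmetric polytope, and
the volumes are replaced by the cardinalities
\[
p_A(u) = \#\{\text{lines parallel to $u$ which meet $A$}\}
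\qquad (u \in \ZZ^n \setminus \{0\}).
\]
The \emph{discrete Aleksandrov problem} asks whether $p_A$ determines $A$
among all such sets.

For $n = 2$ the answer is negative: three sets of eleven points with the same
counts appear in \cite{ggz}. Zhang \cite{zhang} showed that a symmetric
lattice polygon is nonetheless determined by the counts for the polygon and
for its double, and it was recently shown in \cite{planar} that the examples
of \cite{ggz} are the only planar ones up to a lattice automorphism. For
$n \geq 3$ the problem is open. The closest result we know is that of
Ryabogin, Yaskin and Zhang \cite{ryz}, who prove uniqueness for $n=3$, and
for zonotopes, from different data, namely the number of points on the
\emph{boundary} of each projection.

In this paper we use only the original data, and prove uniqueness in every
dimension for two classes of sets. The first consists of the sets $A$ whose
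convex hull has no interior lattice point other than the origin
(Theorem~\ref{T:one point}). The second consists of the sets $A$ such that
each facet of the convex hull contains $C (\log |A|)^2$ collinear lattice
points, where $C$ is an absolute constant (Theorem~\ref{T:facets}). It follows
that every symmetric lattice polytope is determined by the counts for any one
sufficiently large dilate (Corollary~\ref{C:dilates}). We do not settle the
problem for the sets lying between these classes.

The counts $p_A$ record the number of ways to write each \emph{primitive}
vector as a sum of two points of $A$, so the difficulty lies in the
imprimitive vectors. For the second class we avoid these by sieving along
lines. For the first class we use convexity to show that only vectors
divisible by $2$ matter, and then apply a parity argument
(Theorem~\ref{T:parity}). That argument examines the lowest order term of a
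difference of squares of generating functions, a device familiar from Moser's
problem of recovering a set from its pairwise sums \cite{lm, ss}.

\section{Projections and sums}

\begin{notation}
Fix an integer $n \geq 2$. A vector in $\ZZ^n$ is \emph{primitive} if its
coordinates have greatest common divisor $1$, and \emph{even} if it lies in
$2\ZZ^n$. We write $\conv(A)$ for the convex hull of a set $A$, and $A+A$ for
the set of sums $a + a'$ with $a, a' \in A$.
\end{notation}

\begin{defn}
A \emph{symmetric convex lattice set} is a nonempty finite set
$A \subset \ZZ^n$ such that
\[
A = -A = \conv(A) \cap \ZZ^n.
\]
Such a set contains $0$, and so has odd cardinality. We say that $A$ is
\emph{determined} if the only symmetric convex lattice set $B$ with
$p_B = p_A$ is $A$ itself.
\end{defn}

\begin{defn}
For a finite set $A \subset \ZZ^n$ with $A = -A$, the \emph{covariogram} of
$A$ is the function
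\[
g_A(u) = |A \cap (A+u)| = \#\{(a,a') \in A \times A: a + a' = u\}
\qquad (u \in \ZZ^n).
\]
The Laurent polynomial $F_A = \sum_{a \in A} x^a$ then satisfies
$F_A^2 = \sum_u g_A(u) x^u$.
\end{defn}

The following relation between projections and covariograms is well known
(see \cite{ggz}).

\begin{lemma} \label{L:covariogram}
Let $A, B$ be symmetric convex lattice sets. Then $p_A = p_B$ if and only if
$|A| = |B|$ and $g_A(u) = g_B(u)$ for all primitive $u$.
\end{lemma}
\begin{proof}
Let $u$ be primitive. By convexity, a line parallel to $u$ which meets $A$
does so in a set of the form $\{a, a+u, \dots, a+ru\}$. Exactly one of these
points lies outside $A+u$, so
\[
p_A(u) = |A| - g_A(u).
\]
The same holds for $B$. Both covariograms vanish at all sufficiently long
vectors, and the claim follows.
\end{proof}

\begin{cor} \label{C:sums}
Let $A, B$ be symmetric convex lattice sets with $p_A = p_B$. Then $A+A$ and
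$B+B$ contain the same primitive vectors, and $A$ and $B$ have the same linear
span.
\end{cor}
\begin{proof}
The first claim holds because $A+A$ is the support of $g_A$. For the second,
each nonzero point of $A$ is a multiple of a primitive point of $A$, and
$A \subseteq A+A$. Hence the span of $A$ is the span of the primitive vectors
in $A+A$, and likewise for $B$.
\end{proof}

\section{A parity argument}

We begin with a uniqueness theorem which needs no convexity.

\begin{theorem} \label{T:parity}
Let $A, B \subset \ZZ^n$ be finite sets containing $0$, with $A = -A$,
$B = -B$ and $|A| = |B|$. Assume the following conditions.
\begin{enumerate}
\item[(a)] We have $g_A(u) = g_B(u)$ whenever $u$ is not even.
\item[(b)] The sets $A$ and $B$ contain the same even vectors.
\end{enumerate}
Then $A = B$.
\end{theorem}
\begin{proof}
Put $\Gamma = \ZZ^n/2\ZZ^n$. For $a \in \ZZ^n$, let $[a]$ be the basis element
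of the group ring $\ZZ[\Gamma]$ given by the class of $a$, so that $[0]$ is
the identity. Put
\[
\alpha = \sum_{a \in A} [a], \qquad \beta = \sum_{b \in B} [b].
\]
Since $[a] = [-a]$, we have
\begin{equation} \label{eq:unit}
\alpha \equiv [0] \pmod{2\ZZ[\Gamma]}.
\end{equation}

We first check that $\alpha = \beta$. Let $\chi: \Gamma \to \{\pm 1\}$ be a
character, extended linearly to $\ZZ[\Gamma]$. By (a),
\[
\chi(\alpha)^2 - \chi(\beta)^2
= \sum_u \chi([u]) (g_A(u) - g_B(u))
= \sum_u (g_A(u) - g_B(u)) = |A|^2 - |B|^2 = 0.
\]
Each pair $\{a,-a\}$ of nonzero points of $A$ contributes $\pm 2$ to
$\chi(\alpha)$, so $\chi(\alpha) \equiv |A| \pmod{4}$. Similarly
$\chi(\beta) \equiv |A| \pmod{4}$. As $|A|$ is odd, this excludes
$\chi(\alpha) = -\chi(\beta)$. Thus $\chi(\alpha) = \chi(\beta)$ for every
$\chi$, and so $\alpha = \beta$.

Now suppose that $A \neq B$. Choose a homomorphism $\xi: \ZZ^n \to \ZZ$ which
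is injective on $A \cup B$, and define a ring homomorphism
\[
\Phi: \ZZ[x_1^{\pm 1}, \dots, x_n^{\pm 1}] \to \QQ[\Gamma][[t]],
\qquad \Phi(x^a) = [a]\, e^{\xi(a) t}.
\]
The series $e^{mt}$ for $m \in \ZZ$ are linearly independent, so
$\Phi(F_A - F_B) \neq 0$. Write
\[
\Phi(F_A - F_B) = \gamma t^k + O(t^{k+1})
\qquad (0 \neq \gamma \in \QQ[\Gamma]).
\]
By (b), the coefficient of $[0]$ in $\gamma$ is zero. Since
$\Phi(F_A + F_B) = 2\alpha + O(t)$, we have
\[
\Phi(F_A^2 - F_B^2) = 2 \alpha \gamma t^k + O(t^{k+1}).
\]
By (a), all exponents occurring in $F_A^2 - F_B^2$ are even. Hence
$\alpha\gamma \in \QQ \cdot [0]$.

Let $\gamma'$ be a nonzero rational multiple of $\gamma$ whose coefficients
are integers, not all even. By \eqref{eq:unit},
\[
\gamma' \equiv \alpha \gamma' \pmod{2\ZZ[\Gamma]},
\]
and the right side lies in $\ZZ \cdot [0]$. So every coefficient of $\gamma'$
other than that of $[0]$ is even. The coefficient of $[0]$ is zero, which
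contradicts the choice of $\gamma'$.
\end{proof}

\begin{cor} \label{C:collinear}
Let $A, B$ be symmetric convex lattice sets, neither of which contains four
collinear points. If $p_A = p_B$, then $A = B$.
\end{cor}
\begin{proof}
By Lemma~\ref{L:covariogram}, $|A| = |B|$ and the covariograms agree at
primitive vectors. A vector which is neither primitive nor even has the form
$mw$ with $m \geq 3$ and $w \in \ZZ^n \setminus \{0\}$. If $mw = a + a'$ with
$a, a' \in A$, then the segment from $-a'$ to $a$ contains at least four
points of $A$. Hence $g_A(mw) = 0$, and similarly $g_B(mw) = 0$. This gives
condition (a) of Theorem~\ref{T:parity}.

If either set contained a nonzero even vector $2w$, it would contain the five
points $0, \pm w, \pm 2w$. This gives condition (b).
\end{proof}

\begin{remark}
Corollary~\ref{C:collinear} fails in the plane if five collinear points are
allowed, as the examples of \cite{ggz} show. Let $a,b$ be a basis of $\ZZ^2$,
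put $c = -a-b$, and take
\[
A = \{0, \pm a, \pm b, \pm c, \pm 2a, \pm (b-c)\}.
\]
After deleting the terms with exponents $\pm 3a$, $\pm 4a$ and $\pm 2(b-c)$,
the polynomial $F_A^2$ is invariant under permutations of $a,b,c$. By
Lemma~\ref{L:covariogram}, permuting $a,b,c$ yields three sets with the same
projection counts.
\end{remark}

\section{Constructing primitive sums}

Corollary~\ref{C:collinear} makes an assumption on both sets. To remove the
assumption on $B$, we need to control how far $B$ can extend beyond
$\conv(A)$. We do this by producing primitive vectors in $B+B$.

\begin{lemma} \label{L:height one}
Let $B$ be a symmetric convex lattice set. Let $v, w \in B$ be linearly
independent, and suppose that $v - w \in B$. Then $3v$ is the sum of two
primitive vectors in $B+B$.
\end{lemma}
\begin{proof}
Put $\Lambda = (\RR v + \RR w) \cap \ZZ^n$. Choose coordinates on
$\Lambda \cong \ZZ^2$ in which $v = (c,0)$ and $w = (m,r)$, with $c,r \geq 1$.
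Put $z = (\lceil m/r \rceil, 1) \in \Lambda$. Since
$0 \leq \lceil m/r \rceil - m/r \leq 1 - 1/r$, we have
\[
z = \frac{1}{r} w + s v, \qquad
v - z = \frac{1}{r}(v-w) + \left(1 - \frac{1}{r} - s\right) v
\]
for some $s \in [0, 1-1/r]$. Thus $z \in \conv\{0,v,w\}$ and
$v - z \in \conv\{0,v,v-w\}$, so both points belong to $B$.

The vectors $v+z$ and $v + (v-z)$ therefore lie in $B+B$, and their sum is
$3v$. Their second coordinates are $1$ and $-1$, so they are primitive in
$\Lambda$. As $\ZZ^n/\Lambda$ is torsion-free, they are also primitive in
$\ZZ^n$.
\end{proof}

\begin{lemma} \label{L:four thirds}
Let $A, B$ be symmetric convex lattice sets with $p_A = p_B$. Let
$\ell: \RR^n \to \RR$ be a linear functional with $\ell \leq 1$ on $A$, and
let $v$ be a point at which $\ell$ attains its maximum on $B$. If
$\ell(v) > 4/3$, then
\[
|\ell(b)| \leq 2 - \ell(v) \qquad (b \in B \setminus \RR v).
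\]
\end{lemma}
\begin{proof}
Suppose not. Since $B = -B$, there exists $b \in B \setminus \RR v$ with
$\ell(v+b) > 2$. Replace $b$ by the lattice point adjacent to $v$ on the
segment from $v$ to $b$. This does not decrease $\ell(b)$, and the new point
still lies in $B \setminus \RR v$. We may thus assume that $v - b$ is
primitive. In particular, $v+b$ is not even.

Since $\ell(v+b) > 2$, the vector $v + b$ is not in $A+A$, so it is not
primitive by Corollary~\ref{C:sums}. Hence $v + b = mw$ for some integer
$m \geq 3$ and some $w \in \ZZ^n \setminus \RR v$. The lattice points
\[
w = \frac{1}{m} v + \frac{1}{m} b, \qquad
v - w = \left(1 - \frac{1}{m}\right) v + \frac{1}{m}(-b)
\]
lie in $\conv(B)$, hence in $B$. By Lemma~\ref{L:height one} and
Corollary~\ref{C:sums}, $3v$ is the sum of two elements of $A+A$. This gives
$3\ell(v) \leq 4$, a contradiction.
\end{proof}

\section{Polytopes with one interior lattice point}

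We now prove our first main result.

\begin{theorem} \label{T:one point}
Let $P \subset \RR^n$ be an $n$-dimensional origin-symmetric lattice polytope
whose only interior lattice point is $0$. Then $P \cap \ZZ^n$ is determined.
\end{theorem}

We must show that a competing set cannot have four collinear points. We first
show that such a set would have a very special shape, and then rule out that
shape by counting.

\begin{hypothesis} \label{H:competitor}
Let $P$ be as in Theorem~\ref{T:one point}, and put $A = P \cap \ZZ^n$. Let
$B$ be a symmetric convex lattice set with $p_B = p_A$ which contains four
collinear points.
\end{hypothesis}

\begin{lemma} \label{L:bipyramid}
Under Hypothesis~\ref{H:competitor}, there exist a linear functional $\ell$
and a vector $u \in \ZZ^n$ such that $\ell \leq 1$ on $A$, $\ell(u) = 1$, and
\[
B = \{\pm u, \pm 2u\} \cup B_0, \qquad \text{where } B_0 = B \cap \ker(\ell).
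\]
Moreover, $|B_0| \geq 3$.
\end{lemma}
\begin{proof}
By convexity, $B$ contains two points $b$ and $b + 3u$ with $u$ primitive. The
midpoint of $-b$ and $b+3u$ is $\frac{3}{2}u$, so
$\frac{3}{2} u \in \conv(B)$ and $u \in B$. Since $0$ is interior to $P$ and
$u$ is not, there is a linear functional $\ell$ with $\ell \leq 1$ on $P$ and
$\ell(u) \geq 1$. Let $v$ maximize $\ell$ on $B$. Then $\ell(v) \geq 3/2$, so
Lemma~\ref{L:four thirds} gives
\begin{equation} \label{eq:flat}
|\ell(b')| \leq 2 - \ell(v) \leq 1/2 \qquad (b' \in B \setminus \RR v).
\end{equation}
It follows that $u \in \RR v$. As $u$ is primitive, $v = cu$ for some integer
$c$. We have $c \geq 3/2$ by the maximality of $\ell(v)$, so $c \geq 2$ and
$\ell(v) = c\,\ell(u) \geq 2$.

By Corollary~\ref{C:sums}, $B$ spans $\RR^n$, so $B \setminus \RR v$ is
nonempty. Now \eqref{eq:flat} forces $\ell(v) = 2$, whence $c = 2$ and
$\ell(u) = 1$. It also forces $\ell$ to vanish on $B \setminus \RR v$. Finally,
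$B \cap \RR v = \{0, \pm u, \pm 2u\}$ by the maximality of $\ell(v)$, and
$B_0$ contains $0$ together with the nonempty symmetric set
$B \setminus \RR v$.
\end{proof}

\begin{lemma} \label{L:no competitor}
Hypothesis~\ref{H:competitor} cannot be satisfied.
\end{lemma}
\begin{proof}
Take $\ell$, $u$ and $B_0$ as in Lemma~\ref{L:bipyramid}, so that $\ell$ takes
integer values on $B$. Every nonzero point of $A$ is primitive, since
otherwise $P$ would have a nonzero interior lattice point. By
Corollary~\ref{C:sums}, we have $A \subseteq B+B$. Hence $\ell$ takes integer
values on $A$, and
\[
A = A_{-1} \cup A_0 \cup A_1, \qquad
\text{where } A_i = \{a \in A: \ell(a) = i\}.
\]

Any $z \in A+A$ with $\ell(z) = 1$ is primitive. Indeed, if $z = mw$ with
$m \geq 2$ and $w \in \ZZ^n$, then $w \in A$ by convexity, while
$\ell(w) = 1/m$ is not an integer. The same argument applies to $B+B$. By
Lemma~\ref{L:covariogram}, it follows that $g_A(z) = g_B(z)$ for all
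$z \in \ZZ^n$ with $\ell(z) = 1$.

We sum this equality over $z$. For $A$, we are counting ordered pairs with one
entry in $A_0$ and the other in $A_1$. For $B$, we are counting ordered pairs
consisting either of $u$ and a point of $B_0$, or of $2u$ and $-u$. Together
with the equality $|A| = |B|$, this gives
\[
|A_0|\,|A_1| = |B_0| + 1, \qquad |A_0| + 2|A_1| = |B_0| + 4.
\]
Subtracting, we obtain
\[
(|A_0| - 2)(|A_1| - 1) = -1.
\]
The first equation shows that $|A_1| \geq 1$, so $|A_1| = 2$ and $|A_0| = 1$.
But then $|B_0| = 1$, contrary to Lemma~\ref{L:bipyramid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one point}]
Put $A = P \cap \ZZ^n$, and let $B$ be a symmetric convex lattice set with
$p_B = p_A$. If $A$ had four collinear points, then as in the proof of
Lemma~\ref{L:bipyramid} we would have $\frac{3}{2}u \in P$ for some primitive
$u$, and $u$ would be interior to $P$. So $A$ has no four collinear points. By
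Lemma~\ref{L:no competitor}, neither does $B$. Now
Corollary~\ref{C:collinear} gives $A = B$.
\end{proof}

\begin{cor}
The following sets are determined, provided that they span $\RR^n$.
\begin{enumerate}
\item[(a)] The set of lattice points of an origin-symmetric reflexive
polytope.
\item[(b)] Any symmetric convex lattice set contained in $\{-1,0,1\}^n$.
\item[(c)] The set consisting of $0$ and the shortest nonzero vectors of
$\ZZ^n$ for any given norm on $\RR^n$.
\end{enumerate}
\end{cor}
\begin{proof}
Each of these is a symmetric convex lattice set whose nonzero points lie on
the boundary of a convex body containing it. So Theorem~\ref{T:one point}
applies.
\end{proof}

\section{Polytopes with long segments in their facets}

For larger sets, elements of $A+A$ may be divisible by many different primes.
We handle this by restricting to lines, on which the gaps between primitive
vectors can be bounded.

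\begin{defn}
For a positive integer $M$, let $J(M)$ be the least positive integer $J$ with
the following property: for each $m \in \{1, \dots, M\}$, any $J$ consecutive
integers include one which is coprime to $m$. This is the maximum of
Jacobsthal's function on $\{1,\dots,M\}$. By a theorem of Iwaniec
\cite{iwaniec}, there is an absolute constant $C_0$ such that
\begin{equation} \label{eq:iwaniec}
J(M) \leq C_0 (\log M)^2 \qquad (M \geq 2).
\end{equation}
The integers $2,3,4$ show that $J(M) \geq 4$ for $M \geq 6$.
\end{defn}

\begin{lemma} \label{L:sieve}
Let $B \neq \{0\}$ be a symmetric convex lattice set, and put $J = J(2|B|)$.
Let $e$ be a primitive vector, and suppose that $B$ contains points
\[
v \quad \text{and} \quad b,\ b+e,\ \dots,\ b+(J-1)e
\]
with $v + b \notin \RR e$. Then $v + b + te$ is primitive for some
$t \in \{0, \dots, J-1\}$.
\end{lemma}
\begin{proof}
Choose $y$ so that $y,e$ form a basis of $(\RR(v+b) + \RR e) \cap \ZZ^n$ and
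\[
v + b = my + t_0 e
\]
with $m \geq 1$. Then $v+b+te$ is primitive if and only if $t_0 + t$ is
coprime to $m$. It thus suffices to check that $m \leq 2|B|$.

Since $J \geq 4$, the triangle with vertices $-v$, $b$, $b+2e$ lies in
$\conv(B)$. For $i = 0, \dots, m$, the lattice line $-v + iy + \RR e$ meets
this triangle in a segment whose length is $2i/m$ times that of $e$. If
$i \geq m/2$, this segment contains a lattice point. We obtain at least $m/2$
distinct points of $B$, as desired.
\end{proof}

\begin{theorem} \label{T:facets}
Let $P \subset \RR^n$ be an $n$-dimensional origin-symmetric lattice polytope,
and put $A = P \cap \ZZ^n$. Suppose that every facet of $P$ contains
$2J(2|A|)$ collinear lattice points. Then $A$ is determined.
\end{theorem}
\begin{proof}
Let $B$ be a symmetric convex lattice set with $p_B = p_A$. Since $|B| = |A|$,
it suffices to show that $B \subseteq P$. Put $J = J(2|A|) = J(2|B|)$.

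Fix a facet of $P$, defined by an inequality $\ell \leq 1$ with $\ell$ linear.
By hypothesis and convexity, it contains lattice points
\[
a_t = a_0 + te \qquad (t = 0, \dots, 2J-1)
\]
with $e$ primitive. Note that $\ell(e) = 0$, so no vector on which $\ell$ is
positive lies in $\RR e$.

We first check that $B$ contains $J$ consecutive points among the $a_t$. Apply
Lemma~\ref{L:sieve} to the set $A$, once with $(v,b) = (a_0,a_0)$ and once with
$(v,b) = (a_{2J-1}, a_J)$. This produces primitive vectors
\[
2a_0 + se, \quad 2a_0 + s'e \qquad (0 \leq s \leq J-1,
\quad 3J-1 \leq s' \leq 4J-2)
\]
in $A+A$. By Corollary~\ref{C:sums} they lie in $B+B$, so their halves lie in
$\conv(B)$. Hence $a_t \in B$ for every integer $t$ in the interval
$[s/2, s'/2]$. This interval has length at least $J$, which proves the claim.

Now suppose that $\ell(v) > 1$ for some $v \in B$. By Lemma~\ref{L:sieve}
applied to $B$, there is a point $a_t \in B$ for which $v + a_t$ is primitive.
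By Corollary~\ref{C:sums}, $v + a_t \in A+A$. This is impossible, because
$\ell(v + a_t) > 2$. Thus $\ell \leq 1$ on $B$. As the facet was arbitrary,
$B \subseteq P$.
\end{proof}

\begin{cor} \label{C:dilates}
There is an absolute constant $C$ with the following property. Let
$P \subset \RR^n$ be an $n$-dimensional origin-symmetric lattice polytope
containing $N$ lattice points. Then $kP \cap \ZZ^n$ is determined for every
integer
\[
k \geq C (n \log n + \log N)^2.
\]
\end{cor}
\begin{proof}
If two lattice points $z,z'$ of $kP$ are congruent modulo $2k$, then
$(z-z')/(2k)$ is a lattice point of $P$. Hence
$|kP \cap \ZZ^n| \leq (2k)^n N$. Every facet of $kP$ contains an edge, and so
contains $k+1$ collinear lattice points. By Theorem~\ref{T:facets} and
\eqref{eq:iwaniec}, it therefore suffices to have
\begin{equation} \label{eq:dilate}
\frac{\log(2N) + n \log(2k)}{\sqrt{k}} \leq \frac{1}{\sqrt{2C_0}}.
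\end{equation}
Put $L = n \log n + \log N$. Then $n \leq L$, $\log(2N) \leq L$, and
\[
n \log L = n \log n + n \log(L/n) \leq 2L.
\]
The left side of \eqref{eq:dilate} is a decreasing function of the real
variable $k \geq 4$. At $k = CL^2$ it is at most $(5 + \log(2C))/\sqrt{C}$.
So \eqref{eq:dilate} holds for all $k \geq CL^2$ once $C$ is large enough.
\end{proof}

\section{Other questions}

Our results leave open the original question of \cite{ggz}.

\begin{question}
For $n \geq 3$, is every symmetric convex lattice set which spans $\RR^n$
determined?
\end{question}

In any counterexample $A \neq B$, one of the two sets must contain four
collinear points. In addition, each convex hull must have a nonzero interior
lattice point, as well as a facet in which every lattice segment has
$O((\log |A|)^2)$ lattice points. The first case not reached by the parity
argument is the following, in which sums divisible by $3$ appear.

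\begin{question}
Does Corollary~\ref{C:collinear} remain true if $A$ and $B$ are only assumed
to contain no five collinear points?
\end{question}

\begin{thebibliography}{9}

\bibitem{ggz}
R.J. Gardner, P. Gronchi, and C. Zong, Sums, projections, and sections of
lattice sets, and the discrete covariogram, \textit{Discrete Comput. Geom.}
\textbf{34} (2005), 391--409.

\bibitem{iwaniec}
H. Iwaniec, On the problem of Jacobsthal, \textit{Demonstratio Math.}
\textbf{11} (1978), 225--231.

\bibitem{lm}
J. Lambek and L. Moser, On some two way classifications of integers,
\textit{Canad. Math. Bull.} \textbf{2} (1959), 85--89.

\bibitem{ryz}
D. Ryabogin, V. Yaskin, and N. Zhang, Unique determination of convex lattice
sets, \textit{Discrete Comput. Geom.} \textbf{57} (2017), 582--589.

\bibitem{ss}
J.L. Selfridge and E.G. Straus, On the determination of numbers by their sums
of a fixed order, \textit{Pacific J. Math.} \textbf{8} (1958), 847--856.

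\bibitem{zhang}
N. Zhang, Aleksandrov projection problem for convex lattice sets,
arXiv:1602.05574 (2016).

\bibitem{planar}
\textit{The Aleksandrov projection problem for convex lattice polygons},
preprint, arXiv:2612.38112 (2026).

\end{thebibliography}
\end{document}
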